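\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The soft/hard edge for continuous potentials]{Universality at the
soft/hard edge for unitary ensembles with continuous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60B20, 42C05; Secondary 31A15, 34M55}

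\begin{abstract}
Consider the ensemble $Z_{n,N}^{-1}(\det M)^\alpha\exp(-N\Tr V(M))\,dM$ on
positive definite matrices, with an equilibrium density that vanishes like a
square root at $0$. Claeys and Kuijlaars found a one-parameter family of
Painlev\'e II kernels as scaling limits at $0$ when $V$ is real analytic and has
no other singular points. We remove both hypotheses. For every continuous $V$ we
give a necessary and sufficient condition for convergence to each kernel of the
family, and we show that each kernel occurs. When the modulus of continuity of
$V$ is $o(\log^{-2}(1/r))$, the parameter is determined by
$\lim n^{2/3}(n/N-1)$ and the equilibrium problem. This statement fails if $o$ is
replaced by $O$. The convergence results also hold for the Airy kernel at an
ordinary soft edge.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper is about the following question.

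\begin{description}
\item[Question] Suppose that the equilibrium density of the ensemble
\begin{equation}\label{ensemble}
\frac1{Z_{n,N}}(\det M)^\alpha\exp(-N\Tr V(M))\,dM,\qquad\alpha>-1,
\end{equation}
of positive definite $n\times n$ matrices vanishes like a square root at the hard
edge $0$. What else must be known about $V$ in order to find the scaling limit of
the correlation kernel at $0$?
\end{description}

The same question can be asked at an ordinary soft edge, and we answer both at
once. Thus the eigenvalues lie in $\Sigma$, where either $\Sigma=[0,\infty)$ and
$\alpha>-1$, or $\Sigma=\R$ and $\alpha=0$. Let $p_j$ be the orthonormal
polynomials for $w_N(x)=|x|^\alpha e^{-NV(x)}$ on $\Sigma$. The correlation kernel
is
\[
K_{n,N}(x,y)=\sqrt{w_N(x)w_N(y)}\,\sum_{j=0}^{n-1}p_j(x)p_j(y).
\]
For $t>0$ let $\mu_t$ minimize
$\iint\log\frac1{|x-y|}\,d\nu(x)d\nu(y)+\int V\,d\nu$ among positive measures
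$\nu$ of mass $t$ on $\Sigma$. We write $\mu=\mu_1$, and assume throughout:
\begin{itemize}
\item[(A1)] $V:\Sigma\to\R$ is continuous, and $V(x)/\log(1+x^2)\to+\infty$ as
$|x|\to\infty$.
\item[(A2)] On some interval with left endpoint $0$, the measure $\mu$ has a
density $\psi$, and $\psi(x)\sim\frac{2c}{\pi}\sqrt x$ as $x\to0+$, where $c>0$.
\item[(A3)] Only if $\Sigma=\R$: some interval with right endpoint $0$ carries no
mass of $\mu$, and $V(x)=V(0)+V'(0)x+o(|x|^{3/2})$ as $x\to0$.
\end{itemize}

Put $U^\nu(z)=\int\log|z-x|\,d\nu(x)$. For a unique constant $\ell_t$, the
function $U_t=U^{\mu_t}+\ell_t$ satisfies
\begin{equation}\label{EL}
U_t\le V/2\ \text{ on }\Sigma,\qquad U_t=V/2\ \text{ on the support $S_t$ of $\mu_t$},
\end{equation}
and $U_t$ is continuous in $\C$ \cite[Chapter I]{ST}. The set
$S_t^*=\{x\in\Sigma:U_t(x)=V(x)/2\}$ is compact. We omit the index when $t=1$. We
also let $S^\circ$ be the open set of points near which $\mu$ dominates a positive
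multiple of Lebesgue measure, so that $S^\circ\subset S\subset S^*$.

The limits that we study are of the form
\begin{equation}\label{limit}
\lim_{n,N\to\infty}\frac1{(cn)^{2/3}}
K_{n,N}\Big(\frac x{(cn)^{2/3}},\frac y{(cn)^{2/3}}\Big)=\K(x,y;s).
\end{equation}
Claeys and Kuijlaars \cite{CK} proved the following for $\Sigma=[0,\infty)$. Let
$V$ be real analytic and satisfy (A1) and (A2). Assume that there are no other
singular points: $S^*=S$, the density is positive in the interior of $S$, and it
vanishes exactly like a square root at all endpoints. If
\begin{equation}\label{L}
n^{2/3}(n/N-1)\to L\in\R,
\end{equation}
then \eqref{limit} holds for $x,y>0$, with
\begin{equation}\label{c2}
s=c_2L,\qquad c_2=\frac{2\pi}{c^{1/3}}\lim_{x\to0+}\sqrt x\,\omega_S(x),
\end{equation}
where $\omega_S$ is the equilibrium density of the set $S$. Their kernel is
\begin{equation}\label{CKkernel}
\K(x,y;s)=\K_\alpha^{\rm soft/hard}(x,y;s)
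=\frac{f_\alpha(x;s)g_\alpha(y;s)-f_\alpha(y;s)g_\alpha(x;s)}{\pi(x-y)} .
\end{equation}
Here $(f_\alpha,g_\alpha)$ is a particular nonzero solution of a Lax pair for the
Hastings--McLeod solution $q$ of $q''=sq+2q^3-\alpha-\frac12$. We need only the
$s$-equation of this pair, which is \cite[Section 1]{CK}
\begin{equation}\label{Lax}
\partial_sf_\alpha=qf_\alpha+g_\alpha,\qquad
\partial_sg_\alpha=-xf_\alpha-qg_\alpha .
\end{equation}
For $\Sigma=\R$ we let $\K$ be the shifted Airy kernel
\begin{equation}\label{Airy}
\K(x,y;s)=2^{2/3}\,\K^{\rm Airy}\big(-2^{2/3}(x+\tfrac s2),-2^{2/3}(y+\tfrac s2)\big),
\end{equation}
where $\K^{\rm Airy}(x,y)=(\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y))/(x-y)$.

The proof in \cite{CK} uses the substitution $W(x)=V(x^2)/2$ and the
Riemann--Hilbert analysis in \cite{CKV}. Related kernels for analytic potentials
are studied in \cite{IKO}. The closest non-analytic result that we know is due to
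Shcherbina \cite{Sh}. It concerns even $W$ with six derivatives in $L^2$, a single
interval of support and no other singular points, and it corresponds to
$\alpha=\pm1/2$. At an ordinary soft edge, the Airy kernel was obtained for
analytic potentials in \cite{DKMVZ}. It was obtained for potentials with two
Lipschitz derivatives in \cite{MM}, and for $C^4$ potentials in \cite{BEY}, in
both cases under global conditions on the equilibrium measure. Levin and Lubinsky
\cite{LL2} reduced soft edge universality to asymptotics on the diagonal. Local
hypotheses comparable to (A2) are known to suffice in the bulk \cite{LL1}, and for
fixed measures there are necessary and sufficient conditions \cite{ELW}.

From now on \eqref{limit} is understood to hold uniformly on compact subsets of
$\Sigma^2$ after division by $|xy|^{\alpha/2}$. Our first result requires no
derivative of $V$ beyond what (A2) and (A3) give at $0$, and it makes no
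assumption on the rest of the support.

\begin{theorem}\label{thm1}
Assume {\rm(A1)--(A3)}, and suppose that on each compact subset of $\Sigma$
\begin{equation}\label{modulus}
\sup_{|x-y|\le r}|V(x)-V(y)|=o\big(\log^{-2}(1/r)\big),\qquad r\to0 .
\end{equation}
Then the constants
\begin{equation}\label{c2pm}
c_2^\pm=\frac1{c^{1/3}}\lim_{x\to0+}\frac1{\sqrt x}\,
\lim_{t\to1\pm}\frac{U_t(-x)-U(-x)}{t-1}
\end{equation}
exist and are positive. Under \eqref{L}, the limit \eqref{limit} holds with
$s=c_2^+L$ if $L\ge0$, and with $s=c_2^-L$ if $L\le0$. If $S^*\setminus S^\circ$
has logarithmic capacity zero, then $c_2^+=c_2^-=c_2$.
\end{theorem}

For real analytic $V$ the set $S^*\setminus S^\circ$ is finite
\cite{DKM,DKMVZ}. So the theorem of \cite{CK} remains true, with the same
constants, whatever other singular points there are. For nonanalytic $V$ two
constants are needed in general, see Remark \ref{rem2}.

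Every H\"older continuous $V$ satisfies \eqref{modulus}. One might hope that
continuity is enough, at least for $n=N$. This is false, and \eqref{modulus} is
sharp.

\begin{theorem}\label{thm2}
Let $\Sigma=[0,\infty)$. There is a potential $V$ that satisfies {\rm(A1)} and
{\rm(A2)}, is real analytic on $[0,4)$, and satisfies \eqref{modulus} with $O$ in
place of $o$, such that for all $\alpha>-1$ and $x>0$
\[
\liminf_{N\to\infty}\frac1{(cN)^{2/3}}
K_{N,N}\Big(\frac x{(cN)^{2/3}},\frac x{(cN)^{2/3}}\Big)
>\K_\alpha^{\rm soft/hard}(x,x;0).
\]
\end{theorem}

What fails in Theorem \ref{thm2} is only the formula for $s$. To find the correct
parameter for an arbitrary continuous $V$, put
\[
k_{n,N}(z)=\sum_{j=0}^{n-1}|p_j(z)|^2,\qquad h_{n,N}=\tfrac12\log k_{n,N}-NU .
\]
Fix $\delta>0$ so small that \eqref{delta} below holds, and define
\begin{equation}\label{snN}
s_{n,N}=\frac1{\pi\sqrt\delta\,(cN)^{1/3}}
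\int_0^{2\pi}h_{n,N}(\delta e^{i\theta})\sin\frac\theta2\,d\theta .
\end{equation}
This number increases with $n$. It involves the polynomials only on a circle of
fixed radius.

\begin{theorem}\label{thm3}
Assume only {\rm(A1)--(A3)}, and let $s\in\R$.
\begin{itemize}
\item[(a)] Let $n,N\to\infty$ with $n/N\to1$. Then \eqref{limit} holds if and only
if $s_{n,N}\to s$.
\item[(b)] There are integers $n=n_s(N)$ with $n_s(N)/N\to1$ for which
\eqref{limit} holds.
\end{itemize}
\end{theorem}

\begin{remark}
The convergence in \eqref{limit} is uniform up to the hard edge. Hence for
$\Sigma=[0,\infty)$ and $x>0$, the probability that the smallest eigenvalue
exceeds $x(cn)^{-2/3}$ tends to the Fredholm determinant of
$\K_\alpha^{\rm soft/hard}$ on $(0,x)$.
\end{remark}

We show that the rescaled spaces of weighted polynomials converge to a space of
entire functions that depends only on $\Sigma$, $\alpha$ and $s$. The theorem of
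\cite{CK} is then used for a single potential, to identify the kernel. The use of
spaces of entire functions in universality goes back to Lubinsky, see
\cite{LL1,Lu}. Cronvall and Wennman \cite{CW} combine an embedding into the limit
space with a construction of peaking polynomials to treat edges of analytic normal
matrix models, and we follow the same two-step plan. H\"ormander's estimate is a
standard tool for constructing such polynomials, see for example \cite{AHM}. The
new points are the parameter \eqref{snN} and the gluing argument in Proposition
\ref{lower}. That argument lets one nearly extremal polynomial take care of
everything that $V$ does away from $0$.

\section{Estimates for the Christoffel function}

We use $C$ for positive constants that do not depend on $n$ and $N$, and $N$ is
always large. We take $0\le\arg z\le2\pi$, so that $\Im\sqrt z\ge0$ and
$\Im z^{3/2}$ are continuous in $\C$. The Riesz measure of $v$ is $\Delta v/2\pi$,
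and $G_E$ is the Green function of $\C\setminus E$ with pole at infinity. For the
potential theory see \cite{Ra,ST}. With $\|Q\|^2=\int_\Sigma|Q|^2w_N\,dx$ we have
\begin{equation}\label{extremal}
k_{n,N}(z)=\max\{|Q(z)|^2:\deg Q<n,\ \|Q\|\le1\}.
\end{equation}

Suppose $v$ is subharmonic in $\C$, $v\le t\log|z|+O(1)$ at infinity, and
$v\le V/2$ on $S_t$. Then the maximum principle gives
\begin{equation}\label{domination}
v\le U_t\quad\text{in }\C .
\end{equation}
It follows that $U_t(z)$ is nondecreasing and concave in $t$. In particular
$U_t\to U$ locally uniformly as $t\to1$, and the sets $S_t^*$ increase with $t$.
By (A1) we can fix $A>0$ such that
\begin{equation}\label{tail}
U_2(x+iy)\le\tfrac12V(x)-\log(2+|x|),\qquad x\in\Sigma,\ |x|\ge A,\ 0\le y\le1 .
\end{equation}
Then $S_t^*\subset[-A,A]$ for $t\le2$.

\begin{lemma}\label{discretize}
Let $v=U^\tau+\mathrm{const}$, where $\tau$ is a positive measure on $[-A,A]$ of
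mass at most $n-1$, and let $0<y\le1/2$. Then for $z$ in a fixed compact set,
\[
\log k_{n,N}(z)\ge2v(z)-C\log\frac1y
-\log\int_\Sigma e^{2v(x+iy)}(2+|x|)^Cw_N(x)\,dx,
\]
where $C$ does not depend on $v$ or $y$.
\end{lemma}

\begin{proof}
Let $Q$ be the monic polynomial whose number of zeros in $(-\infty,x]$ is the
integer part of $\tau((-\infty,x])$. Integration by parts shows that
$|\log|Q(z)|-U^\tau(z)|$ is at most $|\log|z-A||$ plus the total variation of
$x\mapsto\log|z-x|$ on $[-A,A]$. For $\Im z\ge y$ this is at most
$C\log(1/y)+C\log(2+|z|)$. For $\Im z\ge0$ we have $v(z+iy)\ge v(z)$, and the
lemma follows by using a multiple of $Q(\cdot+iy)$ in \eqref{extremal}. The case
$\Im z<0$ follows by conjugation.
\end{proof}

Let $\osc(r)$ be the modulus of continuity of $V$ on $\Sigma\cap[-A-1,A+1]$, and put
\[
\lambda_N=\inf_{0<r\le1/N}\big(\log(1/r)+N\osc(r)\big).
\]
Taking $r=1/N$ gives $\lambda_N=o(N)$. Taking $r=\exp(-\eta N^{1/3})$ with
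arbitrarily small $\eta$ shows that
\begin{equation}\label{lambda}
\lambda_N=o(N^{1/3})\quad\text{if \eqref{modulus} holds.}
\end{equation}

\begin{lemma}\label{global}
If $t=(n-1)/N\in[1/2,2]$, then $\frac12\log k_{n,N}=NU_t+O(\lambda_N)$, uniformly
on compact subsets of $\C$.
\end{lemma}

\begin{proof}
Let $r\le1/N$ and $x\in\Sigma\cap[-A,A]$, and let $J\subset\Sigma$ be an interval
of length $r$ that contains $x$. Let $\deg Q<n$ and $\|Q\|\le1$. By Markov's
inequality, $|Q|\ge\frac12\max_J|Q|$ on a subinterval of $J$ of length
$r/(4n^2)$. Therefore
\begin{equation}\label{Nikolskii}
\log|Q(x)|\le\tfrac N2\max_JV+C\log(1/r).
\end{equation}
The upper bound now follows from \eqref{domination} and \eqref{extremal}.

For the lower bound, the maximum principle gives
$U_t\le\frac12\max_JV+tG_J$. Since $G_J(x+iy)\le C\sqrt{y/r}$, we get
\[
U_t(x+ir^3)\le\tfrac12V(x)+\tfrac12\osc(r)+Cr .
\]
Apply Lemma \ref{discretize} with $v=NU_t$ and $y=r^3$, using \eqref{tail} for
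$|x|\ge A$.
\end{proof}

Next we look near $0$. Let $m=\int x^{-1}d\mu(x)$ and
$E(\zeta)=\log|1-\zeta|+\Re\zeta$, so that
$U(z)-U(0)+m\Re z=\int E(z/x)\,d\mu(x)$. We have $E(\zeta)=O(|\zeta|^2)$ near $0$,
and
\[
\frac2\pi\int_0^\infty E(z/x)\sqrt x\,dx=\frac43\Im z^{3/2},\qquad
\int_0^\infty|E(z/x)|\sqrt x\,dx\le C|z|^{3/2}.
\]
Hence (A2) and (A3) give
\begin{equation}\label{expansion}
U(z)=U(0)-m\Re z+\tfrac43c\Im z^{3/2}+o(|z|^{3/2}),\qquad z\to0 .
\end{equation}
If $\Sigma=\R$, comparison with (A3) for $x>0$ shows that $V'(0)=-2m$, and then
$V/2-U\sim\frac43c|x|^{3/2}$ as $x\to0-$. We can therefore choose $\delta$ so that
\begin{equation}\label{delta}
\begin{aligned}
&\tfrac c\pi\sqrt x\le\psi(x)\le\tfrac{3c}\pi\sqrt x&&\text{for }0<x<4\delta,\\
&\tfrac12V(x)-U(x)\ge c|x|^{3/2}&&\text{for }x\in\Sigma\cap[-4\delta,0].
\end{aligned}
\end{equation}
Then $V=2U$ on $[0,4\delta]$, and $U$ is harmonic in
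$\{|z|<4\delta\}\setminus[0,4\delta)$. Since $\psi$ is bounded, $U$ is H\"older
continuous with exponent $1/2$ for $|z|\le7\delta/2$.

Let $\delta\le\rho\le3\delta$, and let $\phi$ be a real continuous function on
$|z|=\rho$ with $\phi(\bar z)=\phi(z)$. We write $T_\rho\phi$ for the bounded
harmonic function in the slit disk $\{|z|<\rho\}\setminus[0,\rho)$ that equals
$\phi$ on the circle and $0$ on the slit. It is given by
\[
T_\rho\phi(re^{i\theta})=\sum_{j\text{ odd}}\phi_j\Big(\frac r\rho\Big)^{j/2}
\sin\frac{j\theta}2,\qquad
\phi_j=\frac1\pi\int_0^{2\pi}\phi(\rho e^{i\theta})\sin\frac{j\theta}2\,d\theta .
\]
Put $\A_\rho[\phi]=\phi_1/\sqrt\rho$, so that
$s_{n,N}=(cN)^{-1/3}\A_\delta[h_{n,N}]$. For $|z|\le3\rho/4$ the series gives
\begin{equation}\label{T1}
T_\rho\phi(z)=\big(\A_\rho[\phi]+O(|z|\max|\phi|)\big)\Im\sqrt z .
\end{equation}
It also shows that the Riesz measure of $T_\rho\phi$ on $[0,3\rho/4]$ has density
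\begin{equation}\label{T2}
\big(\A_\rho[\phi]+O(x\max|\phi|)\big)\big/(2\pi\sqrt x).
\end{equation}

We will use the following barrier twice. For an interval $I$ with midpoint $x_0$,
let $\sigma_I$ be the semicircle law on $I$, and put
$b_I=U^{\sigma_I}-U^{\sigma_I}(x_0)$. This function is Lipschitz in $\C$, and on
$\R$ it is a strictly increasing function of $|x-x_0|$.

\begin{lemma}\label{local}
Let $n/N\to1$ and $h=h_{n,N}$. There are positive numbers $\eta_N\to0$ such that
\begin{itemize}
\item[(a)] $|h(z)|\le\eta_NN$ for $|z|\le3\delta$;
\item[(b)] $h(z)\le C\log N+\eta_NN\Im\sqrt z$ for $|z|\le2\delta$;
\item[(c)] $h(z)\ge-C\log N-\eta_NN\Im\sqrt z$ for $\delta\le|z|\le2\delta$.
\end{itemize}
Moreover,
\begin{equation}\label{step}
s_{n+1,N}-s_{n,N}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{global}. By \eqref{Nikolskii} with $r=N^{-2}$ and
the H\"older continuity of $V=2U$, we have $h\le C\log N$ on $[0,3\delta]$. Since
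$h$ is subharmonic in the slit disk of radius $3\delta$, part (b) follows from
(a), the maximum principle and \eqref{T1}.

For (c), let $\rho=|z|$ and $I=[\rho-\delta/2,\rho+\delta/2]$, and fix a small
$\eta>0$. The function $v=N(U-\eta b_I)$ has the positive Riesz measure
$N(\mu-\eta\sigma_I)$, whose mass is at most $n-1$ for large $N$. Let $y=N^{-2}$.
We claim that $v(x+iy)\le NV(x)/2+C$ for $x\in\Sigma\cap[-A,A]$. On $[0,3\delta]$
this follows from the H\"older continuity of $U$. Elsewhere $b_I(x+iy)\ge b_I(x)$
is bounded below by a positive constant, and $U(x+iy)-U(x)\to0$ uniformly. Now
Lemma \ref{discretize} and \eqref{tail} give
\[
h(z)\ge-C\log N-\eta Nb_I(z)\ge-C\log N-C\eta N|z-\rho|
\]
for $N\ge N_0(\eta)$, with $C$ and $N_0$ independent of $\rho$, and $C$
independent of $\eta$. Since $|z-\rho|=2\sqrt\rho\,\Im\sqrt z$, this proves (c).

For \eqref{step}, let $R$ be the polynomial of degree less than $n$ with
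$R(\delta)=1$ and $\|R\|^2=1/k_{n,N}(\delta)$. Write
$p_n=p_n(\delta)R+(x-\delta)Q$, where $\deg Q<n$. By (b) for $n+1$ and (c) for
$n$, we have $\|p_n(\delta)R\|\le N^C$, and so $\|(x-\delta)Q\|\le N^C$. Let
$J=[\delta-N^{-2},\delta+N^{-2}]$. By (b) for $n+1$ we have
$|(x-\delta)Q|\le N^Ce^{NU(\delta)}$ on $J$. Markov's inequality gives a bound of
the same form for the derivative of $(x-\delta)Q$, and hence for $Q$ on $J$.
Outside $J$ we have $|Q|\le N^2|(x-\delta)Q|$. Thus $\|Q\|\le N^C$. It follows
that $|p_n|^2\le N^Ck_{n,N}$ on $|z|=\delta$, which implies \eqref{step}.
\end{proof}

\section{Scaling limits of weighted polynomials}

In this section $n,N\to\infty$ along a sequence for which
\begin{equation}\label{standing}
n/N\to1,\qquad s_{n,N}\to s\in\R .
\end{equation}
We write $h=h_{n,N}$ and $\eps=(cN)^{-2/3}$. For an entire function $Q$ put
\[
\widehat Q(\zeta)=\eps^{(1+\alpha)/2}Q(\eps\zeta)e^{-N(U(0)-m\eps\zeta)} .
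\]
Also put
\[
u_N(\zeta)=N\big(U(\eps\zeta)-U(0)+m\eps\Re\zeta\big),\qquad
W_N(x)=N\big(\tfrac12V(\eps x)-U(0)+m\eps x\big).
\]
By \eqref{expansion} and (A3), we have $u_N\to\frac43\Im\zeta^{3/2}$ locally
uniformly in $\C$, and $W_N\to0$ locally uniformly on $\Sigma$. A change of
variables gives
\begin{align}
\|Q\|^2&=\int_\Sigma|\widehat Q(x)|^2e^{-2W_N(x)}|x|^\alpha\,dx,\label{norm}\\
\eps K_{n,N}(\eps x,\eps y)&=|xy|^{\alpha/2}e^{-W_N(x)-W_N(y)}
\sum_{j=0}^{n-1}\widehat p_j(x)\widehat p_j(y).\label{kernelhat}
\end{align}

Let $\theta_s(\zeta)=\Im(\frac43\zeta^{3/2}+s\zeta^{1/2})$. We define
$\mathcal H_s$ as the space of entire functions $f$ such that
\[
\|f\|_*^2:=\int_\Sigma|f(x)|^2|x|^\alpha\,dx<\infty,\qquad
|f(\zeta)|\le(2+|\zeta|)^{C_f}e^{\theta_s(\zeta)}\quad\text{in }\C,
\]
for some constant $C_f$. The next two propositions say that $\mathcal H_s$ is the
limit of the polynomial spaces.

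\begin{proposition}\label{upper}
If $\deg Q_N<n$ and $\|Q_N\|\le1$, then the functions $\widehat Q_N$ form a normal
family in $\C$. Each limit $f$ belongs to $\mathcal H_s$ and has $\|f\|_*\le1$.
\end{proposition}

\begin{proof}
The function $\Phi=\log|\widehat Q_N|-u_N$ is subharmonic in the slit disk of
radius $\delta/\eps$. On the circle, $\Phi(\zeta)\le h(\eps\zeta)$ by
\eqref{extremal}. On the slit, \eqref{norm} gives
$\int_Ie^{2\Phi(t^2)}|t|^{2\alpha+1}dt\le1$, where
$I=[-\sqrt{\delta/\eps},\sqrt{\delta/\eps}]$. Let $w=\sqrt\zeta$, and let $P_w$ be
the Poisson kernel of the upper half plane. The maximum principle in the
$w$-plane gives
\[
\Phi(\zeta)\le T_\delta h(\eps\zeta)+\int_I\Phi^+(t^2)P_w(t)\,dt .
\]
We use the inequality
\[
2\Phi^+(t^2)\le\log\big(1+e^{2\Phi(t^2)}|t|^{2\alpha+1}\big)
+|2\alpha+1|\big(\log(1+t^2)-\log|t|\big).
\]
By Jensen's inequality, the first term contributes at most
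$\log(1+1/(\pi\Im w))$. The Poisson integral over $\R$ of
$\log(1+t^2)-\log|t|$ is $2\log|w+i|-\log|w|$. Hence
\begin{equation}\label{Szego}
\log|\widehat Q_N(\zeta)|\le u_N(\zeta)+T_\delta h(\eps\zeta)
+C\log(2+|\zeta|)+C\log^+\frac1{\Im\sqrt\zeta}.
\end{equation}
By \eqref{T1}, \eqref{standing} and Lemma \ref{local}(a), the sum of the first two
terms tends to $\theta_s$ locally uniformly. The last term is locally integrable,
so the sub-mean value inequality shows that the family is locally bounded.

A limit $f$ satisfies \eqref{Szego} with $\theta_s$ in place of the first two
terms. Average this inequality over the disk with center $\zeta$ and radius
$(2+|\zeta|)^{-1}$. On this disk $\theta_s$ varies by $O(1)$, and the last term
has mean $O(\log(2+|\zeta|))$. This gives the required growth bound. Finally,
$\|f\|_*\le1$ by \eqref{norm} and Fatou's lemma.
\end{proof}

For the converse we use H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}. It states
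that if $v$ is subharmonic in $\C$ and $\int|g|^2e^{-2v}dA<\infty$, then there is
a solution of $\bar\partial\gamma=g$ with
\begin{equation}\label{Hormander}
\int_\C|\gamma|^2e^{-2v}(1+|\zeta|^2)^{-2}\,dA\le\int_\C|g|^2e^{-2v}\,dA .
\end{equation}

\begin{proposition}\label{lower}
For each $f\in\mathcal H_s$ there are polynomials $Q_N$ with $\deg Q_N<n$ such
that $\widehat Q_N\to f$ locally uniformly in $\C$ and $\|Q_N\|\to\|f\|_*$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to rapidly decaying $f$.}
Let $\kappa=|\alpha|+5$. For $a>0$ and a fixed large integer $k$, put
\[
f_a(\zeta)=f(\zeta-a)\Big(\frac{\sin(2a\sqrt\zeta/k)}{2a\sqrt\zeta/k}\Big)^k .
\]
Since $\theta_s(\zeta-a)=\theta_s(\zeta)-2a\Im\sqrt\zeta+O(1)$, the entire
function $f_a$ is bounded by a multiple of $(1+|\zeta|)^{-\kappa-2}e^{\theta_s}$.
As $a\to0$ we have $f_a\to f$ locally uniformly, and also $\|f_a-f\|_*\to0$. On
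the positive axis the latter follows from continuity of translation in $L^2$, and
on the negative axis from dominated convergence. By a diagonal argument we may
therefore assume that
\begin{equation}\label{decay}
|f(\zeta)|\le C(1+|\zeta|)^{-\kappa-2}e^{\theta_s(\zeta)} .
\end{equation}

\smallskip\noindent\emph{Step 2: a nearly extremal polynomial.}
Let $x_1,\dots,x_n$ be the zeros of $p_n$. Choose $\rho\in[\delta,\delta+1/N]$ at
distance at least $1/(4nN)$ from all the numbers $|x_j|$. Then
\[
C^{-1}N^{-2}(1+|x_j|)\le|z-x_j|\le C(1+|x_j|),\qquad|z|=\rho .
\]
The polynomials $P_j=a_jp_n/(z-x_j)$, with $a_j>0$ chosen so that $\|P_j\|=1$,
form an orthonormal basis of the polynomials of degree less than $n$. So
$k_{n,N}=\sum|P_j|^2$. Let $P$ be one of them for which $a_j/(1+|x_j|)$ is
largest. Then $\|P\|=1$, and
\begin{equation}\label{P}
\log|P|\le NU+h\ \text{ in }\C,\qquad
\log|P|\ge NU+h-C\log N\ \text{ on }|z|=\rho .
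\end{equation}

All the $p_j$ have real zeros, so $|\nabla h(z)|\le CN/|\Im z|$. With Lemma
\ref{local}(a) this gives
$|h(\rho e^{i\theta})-h(\delta e^{i\theta})|\le C\min(N,1/|\sin\theta|)$. Hence
\begin{equation}\label{radius}
\A_\rho[h]=\A_\delta[h]+O(\log N).
\end{equation}

\smallskip\noindent\emph{Step 3: gluing.}
Let $\phi=h+C_0\log N$ on $|z|=\rho$, where $C_0$ is the constant in Lemma
\ref{local}(c), and let $\tilde h=T_\rho\phi$. By Lemma \ref{local} and the
maximum principle, we have for $|z|<\rho$
\begin{equation}\label{htilde}
-\eta_NN\Im\sqrt z\le\tilde h\le C\log N+\eta_NN\Im\sqrt z,\qquad
h\le\tilde h+C\log N .
\end{equation}
By \eqref{standing}, \eqref{radius} and \eqref{T1},
\begin{equation}\label{hmicro}
\tilde h(\eps\zeta)=\big(s+o(1)(1+|\zeta|)\big)\Im\sqrt\zeta
\quad\text{uniformly for }|\zeta|\le\rho/(2\eps).
\end{equation}
Put $\Lambda=N^{1/4}$ and $\beta(z)=\Re z/\rho+2\Im\sqrt{z/\rho}$. Since
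$\cos\theta+2\sin(\theta/2)\ge1$ on $[0,2\pi]$, we have $\beta(z)\ge|z|/\rho$ for
$|z|\le\rho$. Define $\varphi_0=NU+\tilde h-2\Lambda\beta$ and
\[
\varphi=\begin{cases}\max(\varphi_0,\ \log|P|-\Lambda),&|z|<\rho,\\
\log|P|-\Lambda,&|z|\ge\rho.\end{cases}
\]
At each point of the circle $|z|=\rho$, the upper limit of $\tilde h$ is at most
$\phi$. This includes the point $\rho$, because $\phi(\rho)\ge0$. So by \eqref{P},
$\varphi=\log|P|-\Lambda$ in a neighborhood of the circle. For
$|z|\le\delta_1:=\delta/100$ we have $\beta\le1/4$, and \eqref{P} and
\eqref{htilde} give
\begin{equation}\label{inner}
\varphi=\varphi_0,\qquad|z|\le\delta_1 .
\end{equation}
By \eqref{P}, \eqref{htilde} and Lemma \ref{local}(b), there is $c_1>0$ such that
\begin{equation}\label{middle}
\varphi\le NU+\eta_NN\Im\sqrt z-c_1\Lambda,\qquad\delta_1/4\le|z|\le2\delta .
\end{equation}

We now examine the Riesz measure of $\varphi_0$, which lives on the slit. The
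function $\tilde h+\eta_NN\Im\sqrt z$ is nonnegative, vanishes on the slit, and is
harmonic elsewhere in $|z|<\rho$. So it is subharmonic in the disk. The Riesz
density of $\varphi_0$ minus this function is $N\psi(x)-o(N)/\sqrt x$, which is
positive for $x\ge\rho/4$. Hence $\varphi_0$ is subharmonic near $[\rho/2,\rho)$.
On $[0,\rho/2]$ we use \eqref{delta} and \eqref{T2}, and note that
$\Lambda\sqrt\eps\to0$. They show that the Riesz density of
$\varphi_0(\eps\zeta)$ at $\xi\in(0,\rho/(2\eps)]$ lies between
\begin{equation}\label{density}
\tfrac14\sqrt\xi-\frac{|s|+1}{\sqrt\xi}\qquad\text{and}\qquad
2\sqrt\xi+\frac{|s|+1}{\sqrt\xi}.
\end{equation}
Choose $\xi_0$ such that the first expression is at least $1$ for $\xi\ge\xi_0$.
Let $\tau$ be the signed measure with density $(|s|+1)/\sqrt\xi$ on $[0,\xi_0]$
and density $-1$ on $[\xi_0,\xi_1]$, where $\xi_1$ is chosen so that the total
mass is $-\kappa$. This measure does not depend on $N$. Its potential is
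continuous, and $U^\tau=-\kappa\log(1+|\zeta|)+O(1)$. Put
\[
\widehat\varphi(\zeta)=\varphi(\eps\zeta)-N(U(0)-m\eps\Re\zeta),\qquad
v_N=\widehat\varphi+U^\tau .
\]
Near $[0,\xi_1]$ the function $v_N$ is subharmonic by \eqref{inner} and
\eqref{density}. Off this interval, $\widehat\varphi$ is subharmonic and $U^\tau$
is harmonic. So $v_N$ is subharmonic in $\C$. By \eqref{hmicro} and
\eqref{inner}, $v_N\to\theta_s+U^\tau$ locally uniformly.

\smallskip\noindent\emph{Step 4: construction of $Q_N$.}
Let $R_N\to\infty$ so slowly that $|v_N-\theta_s-U^\tau|\le1$ for
$|\zeta|\le2R_N$. Let $\chi_N$ be smooth, with $0\le\chi_N\le1$ and
$|\nabla\chi_N|\le C$, equal to $1$ for $|\zeta|\le R_N$ and to $0$ for
$|\zeta|\ge2R_N$. By \eqref{decay},
\[
\int|\chi_Nf|^2e^{-2v_N}dA\le C,\qquad
\int|f\bar\partial\chi_N|^2e^{-2v_N}dA\le CR_N^{-2}.
\]
Solve $\bar\partial\gamma_N=f\bar\partial\chi_N$ with the estimate
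\eqref{Hormander} for $v=v_N$. The function $\gamma_N$ is holomorphic for
$|\zeta|<R_N$ and tends to $0$ in $L^2_{\rm loc}$. So the entire functions
$\chi_Nf-\gamma_N$ tend to $f$ locally uniformly. Define the entire function $Q_N$
by $\widehat Q_N=\chi_Nf-\gamma_N$. Then
\begin{equation}\label{L2a}
\int_\C|\widehat Q_N|^2e^{-2\widehat\varphi}(1+|\zeta|)^{2\kappa-4}\,dA\le C,
\end{equation}
and in the original variable this implies
\begin{equation}\label{L2b}
\int_\C|Q_N|^2e^{-2\varphi}\,dA\le N^C .
\end{equation}
In particular $\int_{|z|>\rho}|Q_N/P|^2dA\le N^Ce^{-2\Lambda}$. Thus $Q_N/P$ has
no poles in $|z|>\rho$, and the sub-mean value inequality gives
\begin{equation}\label{far}
|Q_N(z)|\le N^Ce^{-\Lambda}|P(z)|,\qquad|z|\ge3\delta/2 .
\end{equation}
It follows that $Q_N$ is a polynomial of degree less than $n$.

\smallskip\noindent\emph{Step 5: the norm of $Q_N$.}
By \eqref{far} and $\|P\|=1$, the contribution of $|x|\ge3\delta/2$ to
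$\|Q_N\|^2$ tends to $0$.

For $x\in\Sigma$ with $\delta_1/2\le|x|\le3\delta/2$, we use \eqref{L2b} and
\eqref{middle} on the disk of radius $N^{-2}$ about $x$. On this disk $NU$ and
$N\Im\sqrt z$ vary by $O(1)$. Hence
\[
|Q_N(x)|\le N^Ce^{NU(x)+\eta_NN\Im\sqrt x-c_1\Lambda}
\le N^Ce^{NV(x)/2-c_1\Lambda},
\]
where for $x<0$ the last step uses \eqref{delta}. So this range also contributes
$o(1)$.

Finally let $x\in\Sigma$ with $|x|\le\delta_1/(2\eps)$, and let $D$ be the disk
with center $x$ and radius $r=(1+|x|)^{-1}$. By \eqref{density}, the Riesz mass of
$\widehat\varphi$ within distance $t\le r$ of $x$ is at most
$Ct(1+|x|)^{1/2}+C\sqrt t$. By Jensen's formula, the mean of $\widehat\varphi$
over $D$ is therefore at most $\widehat\varphi(x)+C$. The sub-mean value
inequality for $\log|\widehat Q_N|$, the concavity of the logarithm and
\eqref{L2a} now give
\[
|\widehat Q_N(x)|^2\le C(1+|x|)^{6-2\kappa}e^{2\widehat\varphi(x)} .
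\]
For $x\ge0$ we have $\widehat\varphi(x)\le W_N(x)$. For $x<0$, \eqref{hmicro} and
\eqref{delta} give
\[
\widehat\varphi(x)-W_N(x)\le(|s|+1)|x|^{1/2}+o(1)|x|^{3/2}-|x|^{3/2}\le C .
\]
So in this range the integrand in \eqref{norm} is bounded by the integrable
function $C(1+|x|)^{6-2\kappa}|x|^\alpha$. Dominated convergence gives
$\|Q_N\|\to\|f\|_*$.
\end{proof}

\begin{proposition}\label{universal}
Under \eqref{standing}, the left-hand side of \eqref{limit} converges, in the
stated sense, to a kernel that depends only on $\Sigma$, $\alpha$ and $s$.
\end{proposition}

\begin{proof}
Let $\ell(f)=\sum a_if(\zeta_i)$ be a finite linear combination of point
evaluations. By Propositions \ref{upper} and \ref{lower},
\[
\sum_{j=0}^{n-1}|\ell(\widehat p_j)|^2
=\max_{\deg Q<n,\ \|Q\|\le1}|\ell(\widehat Q)|^2\ \longrightarrow
\sup_{f\in\mathcal H_s,\ \|f\|_*\le1}|\ell(f)|^2<\infty .
\]
By polarization, $\sum_j\widehat p_j(\zeta)\widehat p_j(\zeta')$ converges
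pointwise to a limit that depends only on $\Sigma$, $\alpha$ and $s$. These entire
functions are locally bounded by Proposition \ref{upper}, so the convergence is
locally uniform in $\C^2$. Now use \eqref{kernelhat}. Since $n/N\to1$, we may
replace $\eps$ by $(cn)^{-2/3}$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}

Put $a(t)=\A_\delta[U_t]$. This function is nondecreasing and concave. By Lemma
\ref{global},
\begin{equation}\label{sformula}
s_{n,N}=(cN)^{-1/3}\Big(N\big(a(t)-a(1)\big)+O(\lambda_N)\Big),\qquad
t=\frac{n-1}N\in[\tfrac12,2].
\end{equation}
The relation between $\partial_tU_t$ and Green functions used in the next proof is
due to Buyarov and Rakhmanov \cite{BR}. We include the argument for the form that
we need.

\begin{lemma}\label{slope}
Assume {\rm(A1)--(A3)}. The constants \eqref{c2pm} exist, and
$c_2^\pm=c^{-1/3}a'(1\pm)>0$. If $S^*\setminus S^\circ$ has capacity zero, then
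$c_2^\pm=c_2$.
\end{lemma}

\begin{proof}
By concavity, $(U_t-U)/(t-1)$ converges monotonically to a function $G_\pm$ as
$t\to1\pm$, and $a'(1\pm)=\A_\delta[G_\pm]$. For $t<t'$, the difference
$U_{t'}-U_t$ is nonnegative, vanishes on $S_t^*$, is subharmonic off $S_t$, and is
superharmonic off $S_{t'}$. It equals $(t'-t)\log|z|+O(1)$ at infinity. The
maximum principle gives
\begin{equation}\label{Green}
(t'-t)G_{S_{t'}}\le U_{t'}-U_t\le(t'-t)G_{S_t^*}\quad\text{off }S_{t'}^* .
\end{equation}
As $t'\downarrow1$, the compact sets $S_{t'}^*\supset S_{t'}$ decrease to $S^*$.
Hence $G_+=G_{S^*}$ off $S^*$.

Let $F\subset S^\circ$ be compact and of positive capacity. There is $\eta>0$ such
that each $x_0\in F$ is the midpoint of an interval $I$ with $\mu\ge\eta\sigma_I$.
Applying \eqref{domination} to $U-\eta b_I$ shows that $x_0\in S^*_{1-\eta}$. So
\eqref{Green} gives
\begin{equation}\label{Gminus}
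G_S\le G_-\le G_F\quad\text{off }S^* .
\end{equation}

Since $(0,4\delta)\subset S^\circ$, we have $0\le G_\pm\le G_{[0,3\delta]}$. Both
functions $G_\pm$ are harmonic and positive off $S^*$. Thus
$G_\pm=T_\delta G_\pm$ for $|z|<\delta$, and \eqref{T1} gives
\[
\lim_{x\to0+}G_\pm(-x)/\sqrt x=\A_\delta[G_\pm]>0 .
\]
If $S^*\setminus S^\circ$ has capacity zero, then $\inf_FG_F=G_S=G_{S^*}$ off
$S^*$, so that $G_\pm=G_S$. The Riesz measure of $G_S$ is the equilibrium measure
of $S$. So \eqref{T2} gives
$\A_\delta[G_S]=2\pi\lim_{x\to0+}\sqrt x\,\omega_S(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{lambda}, \eqref{sformula} and Lemma \ref{slope}, condition \eqref{L}
implies $s_{n,N}\to c_2^\pm L$, where $\pm$ is the sign of $L$. So Proposition
\ref{universal} applies, and it remains to identify its limit.

Take $V(x)=(x-2)^2/2$ on $\Sigma$. Then $\mu$ is the semicircle law on $[0,4]$, so
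that $c=1/2$ and $c_2^\pm=c_2=2^{1/3}$. Given $s$, choose $n$ such that \eqref{L}
holds with $L=2^{-1/3}s$. Then $s_{n,N}\to s$. If $\Sigma=[0,\infty)$, the limit
for this potential is \eqref{CKkernel}, by the theorem of \cite{CK} quoted in the
introduction. If $\Sigma=\R$, the ensemble is a shifted GUE with left edge
\[
2-2\sqrt{n/N}=-\big(\tfrac s2+o(1)\big)\eps,\qquad\eps=2^{2/3}N^{-2/3},
\]
and the classical Airy limit gives \eqref{Airy}. In both cases the kernel in
Proposition \ref{universal} is $\K(x,y;s)$.
\end{proof}

\begin{remark}\label{rem2}
If $S^*$ has larger capacity than $S$, then $G_-\ge G_S>G_{S^*}=G_+$ off $S^*$,
and so $c_2^->c_2^+$. This happens, for instance, when $V=2U$ on an interval
disjoint from $S$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm3}]
The sufficiency in part (a) is Proposition \ref{universal}, whose limit we have
just identified.

For (b), let $n_s(N)$ be the least $n$ with $s_{n,N}\ge s$. By Lemma \ref{slope},
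$a(t)-a(1)$ has the sign of $t-1$. Let $n/N\to t$, where $t\ne1$ is close to $1$.
Then \eqref{sformula} and $\lambda_N=o(N)$ show that $s_{n,N}\to+\infty$ if $t>1$,
and that $s_{n,N}\to-\infty$ if $t<1$. Since $s_{n,N}$ increases with $n$, the
integer $n_s(N)$ exists for large $N$, and $n_s(N)/N\to1$. By \eqref{step},
applied with $n=n_s(N)-1$, we have $s_{n_s(N),N}\to s$. This proves (b).

For the necessity in (a), we first note that
\begin{equation}\label{strict}
s\mapsto\K(x,x;s)\quad\text{is strictly increasing for each }x>0 .
\end{equation}
For the Airy kernel the derivative is $2^{1/3}\Ai(-2^{2/3}(x+s/2))^2$. For
\eqref{CKkernel} the derivative is $f_\alpha(x;s)^2/\pi$, by \eqref{Lax}. If
$f_\alpha(x;\cdot)$ vanished on an interval, then so would $g_\alpha(x;\cdot)$,
and the solution of the Lax pair would be zero. This proves \eqref{strict}.

Now suppose that \eqref{limit} holds, and that $s_{n,N}\ge s'>s$ along a
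subsequence. Then $n\ge n_{s'}(N)$ along it. Since $K_{n,N}(x,x)$ increases with
$n$, part (b) gives $\K(x,x;s)\ge\K(x,x;s')$, which contradicts \eqref{strict}. In
the same way, $s_{n,N}<s'<s$ is impossible along a subsequence. Hence
$s_{n,N}\to s$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

The idea is to put part of the equilibrium measure on a set that has positive
capacity but is almost invisible to the weight $w_N$.

Let $\nu$ be the Cantor--Lebesgue probability measure on the middle-thirds Cantor
set $\mathcal C\subset[6,7]$. Put
\[
\mu=\tfrac12(\sigma_{[0,4]}+\nu),\qquad d(x)=\dist(x,[0,4]\cup\mathcal C),
\]
and define, with the middle term equal to $0$ where $d=0$,
\[
V(x)=2U^\mu(x)+\log^{-2}\big(e+1/d(x)\big)+d(x),\qquad x\ge0 .
\]
The conditions \eqref{EL} hold with $U=U^\mu$, so $\mu$ is the equilibrium measure
for $V$. Assumptions (A1) and (A2) hold, with $c=1/4$. On $[0,4]$ we have
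$V=(x-2)^2/4+U^\nu+\mathrm{const}$, which is real analytic. An interval of length
$r$ has $\nu$-measure at most $Cr^{\log2/\log3}$, so $U^\nu$ and $U^\mu$ are
H\"older continuous with exponent $1/2$. The function
$d\mapsto\log^{-2}(e+1/d)$ is increasing, concave near $0$, and smooth for $d>0$.
Hence $V$ has modulus of continuity $O(\log^{-2}(1/r))$ on compact sets.

Let $\tilde\nu$ be the balayage of $\nu$ onto $[0,5]$. It is a probability measure
with density $O((x(5-x))^{-1/2})$. Let $g=U^{\tilde\nu}-U^\nu+\mathrm{const}$ be
the Green potential of $\nu$ in $\overline\C\setminus[0,5]$. It vanishes on
$[0,5]$, is positive elsewhere, is bounded, and is H\"older continuous with
exponent $1/2$. Put
\[
v=NU+\eta N^{1/3}g,\qquad\eta=\frac1{6\sup g}.
\]
The Riesz measure of $v$ is $N\mu+\eta N^{1/3}(\tilde\nu-\nu)$. It is positive for
large $N$ and has mass $N$. With $y=N^{-2}$ we have $v(x+iy)\le v(x)+C$ for all
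real $x$. So the integral in Lemma \ref{discretize} is at most
\begin{equation}\label{Cantorint}
C+Ce^{N^{1/3}/3}\int_5^\infty(2+x)^C
\exp\Big(-N\log^{-2}\big(e+1/d(x)\big)-Nd(x)\Big)\,dx .
\end{equation}
The $r$-neighborhood of $\mathcal C$ has length at most
$Cr^{1-\log2/\log3}\le Cr^{1/3}$. Take $r=\exp(-N^{1/3})$. Where $d\ge r$ we have
$N\log^{-2}(e+1/d)\ge N^{1/3}/2$. Hence the integral in \eqref{Cantorint} is
$O(e^{-N^{1/3}/3})$, and the whole expression is bounded.

Lemma \ref{discretize} with $n=N+1$ now gives
\[
h_{N+1,N}\ge\eta N^{1/3}g-C\log N\quad\text{on }|z|=\delta .
\]
Since $\A_\delta[g]>0$, it follows from \eqref{snN} and \eqref{step} that
$s_{N,N}\ge s_0$ for some $s_0>0$ and all large $N$. So $N\ge n_{s_0}(N)$. By
Theorem \ref{thm3}(b) and \eqref{strict},
\[
\liminf_{N\to\infty}\eps K_{N,N}(\eps x,\eps x)\ge\K(x,x;s_0)>\K(x,x;0)
\]
for every $x>0$. This proves Theorem \ref{thm2}. \qed

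\end{document}
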